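\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}\vspace{2ex}}
\newcommand{\PP}{{\bf Pr}}
\newcommand{\EE}{{\bf E}}

\title{\bf List Colouring of Dense Random Graphs\\ with Exactly {\boldmath $\chi$} Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Krivelevich and Sudakov suggested that the list chromatic number of the random graph $G(n,p)$ may, with high probability, be equal to its chromatic number. The two are known to agree asymptotically. We prove exact equality for every fixed $p>1-e^{-2}$ and a positive proportion of all $n$. On a logarithmic scale this proportion tends to one as $p$ approaches one. In detail, let $a$ be the typical stability number and let $\mu$ be the expected number of stable sets of size $a$. Then the two parameters coincide with high probability whenever
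$$e^{a}n^{\gamma}\,\le\,\mu\,\le\, n^{1-\gamma}$$
for a fixed $\gamma>0$. The other values of $n$, and the case $p=1/2$, remain open.
\end{abstract}

\section{Introduction}

Many results on list colouring are proved by making some random choices and then repairing the outcome deterministically. One such argument is due to Reed and Sudakov \cite{RS}. They start from an optimal colouring, hand its classes random colours, and show by computing an expected weight that the vertices left over can still be coloured. Here we apply their idea to random graphs, whose colour classes are much larger than those it was designed for.

Suppose that every vertex $v$ of a graph $G$ comes with a list $L(v)$ of colours. Call a proper colouring {\em acceptable} if it takes the colour of each vertex from that vertex's list. The least $k$ such that lists of size $k$ always admit an acceptable colouring is the {\em list chromatic number} $\chi^l(G)$. This parameter goes back to Vizing \cite{Viz} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}.

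Taking all lists equal shows that $\chi^l(G)\ge\chi(G)$, and the two numbers can be far apart. For the complete $r$-partite graph with parts of size $m$, the list chromatic number has order $r\log m$ \cite{A92}. So equality needs a reason. One reason is a shortage of vertices. Ohba \cite{Oh} conjectured that $|V(G)|\le2\chi(G)+1$ is enough. This was proved asymptotically in \cite{RS} and in full by Noel, Reed and Wu \cite{NRW}.

Randomness should be another reason. Erd\H{o}s, Rubin and Taylor asked whether $\chi^l(G(n,1/2))=o(n)$ with high probability (whp), and Alon \cite{A92} showed that it is. Kahn then proved that this graph whp satisfies $\chi^l=(1+o(1))\chi$ (see \cite{A93}). Alon, Krivelevich and Sudakov \cite{AKS} conjectured the same whenever $np\to\infty$. After progress in \cite{Kr,KSVW,FMPP}, their conjecture was recently proved by Wang and Zeng \cite{WZ}. It was also suggested in \cite{AKS} that the two parameters might whp be {\em equal}, and this question is left open in \cite{WZ}. As far as we know, equality had not been proved for any constant $0<p<1$ along any infinite sequence of $n$.

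We prove equality for a large class of dense random graphs. Write $q=1-p$ and $b=1/q$. Let $\mu_j=\binom nj q^{\binom j2}$ be the expected number of stable sets of size $j$ in $G(n,p)$. Let $a$ be the largest integer with $\mu_a\ge1$, and put $\mu=\mu_a$.

\begin{theo}\label{main}
Fix $\gamma>0$, and let $p=p(n)\ge1/2$ satisfy $1-p=n^{-o(1)}$. If $n$ tends to infinity through values for which $e^an^\gamma\le\mu\le n^{1-\gamma}$, then whp
$$\chi^l(G(n,p))=\chi(G(n,p)).$$
\end{theo}

To see what this says for fixed $p$, let $\theta(n)$ be the fractional part of
$$\alpha_0(n)=2\log_bn-2\log_b\log_bn+2\log_b(e/2)+1.$$
When $\theta$ is bounded away from $0$ and $1$, we have $a=\lfloor\alpha_0\rfloor$ and $\mu=n^{\theta+o(1)}$ (see, e.g., \cite{HR}). Also $e^a=n^{2/\ln b+o(1)}$. So equality holds whp along the $n$ with
$$\frac{2}{\ln b}+\gamma\le\theta(n)\le1-\gamma .$$
For $p>1-e^{-2}\approx0.865$ and small $\gamma$, these $n$ have logarithmic density $1-2/\ln b-2\gamma>0$. For instance, at $p=0.99$ we cover more than half of all $n$ in this sense. This is a partial answer to the question of \cite{AKS}. We do not settle it for the other $n$, or for $p\le1-e^{-2}$.

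In Section 2 we reduce Theorem \ref{main} to a deterministic key lemma and outline the proof of that lemma. Section 3 contains the basic weight computation, and Section 4 explains how it has to be improved. The improvement is carried out in Section 5. We end with some remarks on the cases that remain.

\section{The key lemma}

We use the inequalities of Chernoff, Harris and Janson as they appear in \cite{JLR}, and we always take $n$ to be large. Assume the hypotheses of Theorem \ref{main}, write $G=G(n,p)$, and set $t=a-1$. Recall that $a=(2+o(1))\log_bn$ and that $\mu_{j+1}/\mu_j=(n-j)q^j/(j+1)$. Together with $e^a\le n$, this gives
\begin{equation}\label{basic}
t\to\infty,\quad t\le\ln n,\quad b^t=n^{2+o(1)},\quad \mu_t=n^{1+o(1)}\mu,\quad \mu_{t+2}=n^{-1+o(1)}\mu .
\end{equation}

We need two lemmas. The first is a variant of the spread theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP}. Its proof is the fragment argument of Park and Pham \cite{PP}, stopped early. We give the proof because the exact form of the failure probability matters to us.

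\begin{lemma}\label{spread}
Let $\mathcal F$ be a family of subsets of a finite set $\Omega$, each of size at most $n$. Suppose that some random member $F$ of $\mathcal F$ satisfies $\PP(B\subseteq F)\le\rho^{|B|}$ for all $B\subseteq\Omega$. Let $y$ and $T$ be positive integers, and let $\Omega'$ contain each element of $\Omega$ independently with probability at least $64\rho T(1+\log_2n)$. Then, with probability at least $1-2^{-yT}$, some member of $\mathcal F$ has fewer than $y$ elements outside $\Omega'$.
\end{lemma}

\noindent{\bf Proof.}\, We may assume that $\Omega'$ contains $T$ independent random sets of density $64\rho(1+\log_2n)$, so it suffices to treat $T=1$. Similarly, we may assume that $\Omega'$ contains independent random sets $\Omega_i$ of density $64\rho$, one for each $i\ge0$ with $n_i=\lfloor n/2^i\rfloor\ge y$.

We build families $\mathcal F_i$ of sets of size at most $n_i$, starting with $\mathcal F_0=\mathcal F$. For $A\in\mathcal F_i$, let $\varphi(A)$ be a smallest set of the form $A'\setminus\Omega_i$ with $A'\in\mathcal F_i$ and $A'\subseteq A\cup\Omega_i$. Thus $\varphi(A)\subseteq A$. Put $\varphi(A)$ into $\mathcal F_{i+1}$ if it has at most $n_i/2$ elements, and into a family $\mathcal B_i$ otherwise.

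Condition on $\mathcal F_i$. For each set $Z$ containing a member of $\mathcal F_i$, fix one such member $A_Z$. If $B\in\mathcal B_i$ and $Z=\Omega_i\cup B$, then the minimality of $B$ forces $B\subseteq A_Z$. Moreover,
$$\rho^{|B|}\,\PP(\Omega_i=Z\setminus B)\le64^{-|B|}\,\PP(\Omega_i=Z).$$
Summing over $Z$, and over the subsets $B$ of $A_Z$ with $|B|>n_i/2$, gives
$$\EE\Big(\sum_{B\in\mathcal B_i}\rho^{|B|}\Big)\le2^{n_i}64^{-n_i/2}=4^{-n_i}.$$

A member of the last family $\mathcal F_i$ has fewer than $y$ elements, and its union with $\Omega'$ contains a member of $\mathcal F$. So we are done unless the last family is empty. In that case every member of $\mathcal F$ contains a member of some $\mathcal B_i$, and hence $\sum_i\sum_{B\in\mathcal B_i}\rho^{|B|}\ge1$. By Markov's inequality this has probability at most $\sum_{j\ge y}4^{-j}\le2^{-y}$. \proofend

The second lemma lets us treat the stable $t$-sets as if they appeared independently. The coupling is the one introduced by Riordan \cite{Ri} for cliques of fixed size. We have to analyse it for sets of growing size, after conditioning on the larger stable sets.

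\begin{lemma}\label{couple}
Let $\mathcal K$ be the family of stable $(t+1)$-sets of $G$, and let $\pi=q^{\binom t2}$. We can couple $G$ with a random family $\mathcal H$ of $t$-sets so that the following hold. The family $\mathcal H$ is independent of $\mathcal K$, it contains each $t$-set independently with probability $\pi/t$, and whp all of its members are stable in $G$.
\end{lemma}

\noindent{\bf Proof.}\, Reveal $\mathcal K$, and then go through the $t$-sets in a fixed order. When we reach $J$, let $\pi_J$ be the probability that $J$ is stable, given everything revealed so far.
\begin{itemize}
\item If $\pi_J\ge\pi/t$, then with probability $\pi/(t\pi_J)$ we test whether $J$ is stable. We put $J$ into $\mathcal H$ if it is tested and found stable.
\item If $\pi_J<\pi/t$, we put $J$ into $\mathcal H$ with probability $\pi/t$ without a test. If it is put in, we say that the coupling {\em fails} at $J$, and we generate the rest of $\mathcal H$ independently of $G$.
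\end{itemize}
The family $\mathcal H$ has the required distribution, so it remains to show that whp there is no failure.

On reaching $J$ we know that certain pairs are non-edges. We also know that the sets in a certain family $\mathcal S$ of $t$-sets and $(t+1)$-sets are not stable. Condition on the known non-edges. Let $I_S$ be the event that $S$ is stable. Let $\mathcal D_0$ be the event that no $S\in\mathcal S$ with $|S\cap J|\le1$ is stable, and let $\mathcal D_1$ be the same event for $|S\cap J|\ge2$. Since $I_J$ is independent of $\mathcal D_0$, Harris's inequality gives
\begin{equation}\label{harris}
\pi_J\ge\PP(I_J)\,\PP(\mathcal D_1\mid I_J\cap\mathcal D_0)\ge\pi\Big(1-\sum_{S\in\mathcal S,\ |S\cap J|\ge2}\PP(I_S\mid I_J)\Big).
\end{equation}

Let $\mathcal R=\mathcal K\cup\mathcal H$ at the end of the process, and write $e(S,A)=\binom{|S\cap A|}2$. For a set $S$ of size $t$ or $t+1$, define
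$$\xi_S=q^{\binom{|S|}2}\prod_{A\in\mathcal R,\ S\not\subseteq A}b^{e(S,A)}.$$
Suppose that the coupling fails at $J$. Then $J\in\mathcal H$, no set $S$ in (\ref{harris}) lies inside a member of $\mathcal R$, and each term of the sum is at most $\xi_S$. So it suffices to prove that whp
\begin{equation}\label{goal}
\sum_S\xi_S\le\frac12\qquad\mbox{for every }J\in\mathcal H,
\end{equation}
where $S$ runs over the sets of size $t$ or $t+1$ that have $|S\cap J|\ge2$ and lie inside no member of $\mathcal R$.

Fix an integer $m\ge1+6/\gamma$ and let $\delta=1/(4m)$. Call an intersection of size $i\ge2$ {\em light} if $i\le\delta t$, {\em medium} if $\delta t<i\le2t/3$, and {\em heavy} otherwise. Fix a set $S$ of size $t$ or $t+1$, and let $A$ run over the $d$-sets, where $d\in\{t,t+1\}$. By (\ref{basic}),
\begin{equation}\label{light}
\sum_{A\ \rm light}q^{\binom d2}b^{m\,e(S,A)}\le\mu_d\sum_{2\le i\le\delta t}\Big(\frac{(t+1)^2b^{m(i-1)/2}}n\Big)^i\le\mu_d\,n^{-2+o(1)}.
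\end{equation}
The sum of $q^{\binom d2}b^{e(S,A)}$ over the $A$ with $|A\cap S|=i$ and $l=d-i\ge1$ is at most
$$(t+1)^{l+1}n^lq^{l(d+i-1)/2}\le n^{-l(i/t-o(1))}.$$
Therefore
\begin{equation}\label{heavy}
\sum_A q^{\binom d2}b^{e(S,A)}\le
\begin{cases}
n^{-\omega(1)}&\mbox{over medium $A$,}\\
n^{-1+o(1)}&\mbox{over heavy $A$ with $|A\setminus S|\ge1$,}\\
n^{-2+o(1)}&\mbox{over heavy $A$ with $|A\setminus S|\ge2$.}
\end{cases}
\end{equation}

Let $\mathcal L$ be the event that no two members of $\mathcal K$ share two vertices. By (\ref{light}) and (\ref{heavy}), it fails with probability at most $\mu(\mu n^{-2+o(1)}+n^{-1+o(1)})=o(1)$. The expected number of pairs in $\mathcal R$ which include a member of $\mathcal H$ and share five vertices is at most $n^4((t+1)^2/n)^5=o(1)$. Also, whp $|\mathcal K|\le\mu\ln n$, and the degrees in $\mathcal H$ are binomial with mean $\mu_t/n$. So whp the following holds.
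\begin{quote}
$(*)$\quad Any two members of $\mathcal R$ share at most four vertices, and every vertex lies in at most $n^{1-\gamma+o(1)}$ members.
\end{quote}

Write the product in the definition of $\xi_S$ as $\Lambda_1\Lambda_2\Lambda_3$, where the three factors come from the light, medium and heavy $A$ respectively. Call $S$ {\em irregular} if $\Lambda_2>1$ or $\Lambda_1>n^{\gamma/2}$. For such an $S$ we have
\begin{equation}\label{irr}
\Lambda_1\Lambda_2\Lambda_3\le2\Lambda_1^m(\Lambda_2-1)\Lambda_3+n^{-3}\Lambda_1^m\Lambda_2\Lambda_3 .
\end{equation}

Put $p_A=\pi/t$ if $|A|=t$, and $p_A=q^{\binom{t+1}2}$ if $|A|=t+1$. For any family $\mathcal A$ of such sets, the probability that $\mathcal L$ holds and $\mathcal A\subseteq\mathcal R$ is at most $\prod_{A\in\mathcal A}p_A$. Write each factor of $\Lambda_1^m$, $\Lambda_2$ and $\Lambda_3$ as $1+g_A$ with $g_A\ge0$, and expand the products. By (\ref{light}) and (\ref{heavy}), the sum $\sum p_Ag_A$ is $o(1)$ over the light sets and $n^{-\omega(1)}$ over the medium sets. Over the heavy sets it is at most $(t+1)/t+o(1)$, where the first term accounts for the $t$-sets inside $S$. It follows that the right side of (\ref{irr}), multiplied by the indicator of $\mathcal L$, has expectation $O(n^{-3})$. Since $\mu_t+\mu\le n^2$, whp the sum of $\xi_S$ over {\em all} irregular $S$ is $o(1)$.

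Finally, assume $(*)$, fix $J\in\mathcal H$, and consider the other sets $S$ in (\ref{goal}). By $(*)$, each has a heavy intersection with at most one member $A$ of $\mathcal R$. The sets with no such member contribute at most
$$n^{\gamma/2}(\mu_t+\mu)\big((t+1)^2/n\big)^2\le n^{-\gamma/2+o(1)}.$$
For the rest we use (\ref{heavy}) with the roles of $S$ and $A$ exchanged. There are at most $n^{1-\gamma+o(1)}$ members $A$ which meet $J$, and each contributes at most $n^{\gamma/2-1+o(1)}$. There are at most $n^{2-\gamma+o(1)}$ members disjoint from $J$. For these we have $|S\setminus A|\ge2$, so each contributes at most $n^{\gamma/2-2+o(1)}$. The total is $o(1)$, which proves (\ref{goal}). \proofend

\noindent{\bf Proof of Theorem \ref{main}.}\, Put $\kappa=\gamma/10\le1/20$, $M=n^\kappa$ and $N=\lceil n/\ln^8n\rceil$. By (\ref{basic}), whp $G$ has no stable set of size $t+2$, and $|\mathcal K|\le n^{1-\gamma+o(1)}$. Using only $\mathcal K$, choose a largest family of disjoint members of $\mathcal K$. Let $\nu$ be its size and $P_0$ its union. A proper colouring has at most $\nu$ classes of size $t+1$, so
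$$\chi(G)\ge k:=\Big\lceil\frac{n-\nu}t\Big\rceil=(1+o(1))\frac nt .$$
We shall show that whp $\chi^l(G)\le k$. This needs three more properties of $G$.

First, fix $\epsilon>0$ and let $d=\lfloor(1-\epsilon)t\rfloor$. By Janson's inequality, a given $N$-set contains no stable $d$-set with probability at most $e^{-1/(2\Delta)}$, where
$$\Delta=\sum_{i=2}^d\Big(\frac{d^2b^{(i-1)/2}}N\Big)^i\le\sum_{i=2}^dn^{-i(1-i/t-o(1))}\le n^{-2+o(1)}.$$
There are fewer than $2^n$ such sets and $\epsilon$ is arbitrary. So whp every $N$-set contains a stable set of size $(1-o(1))t$.

Second, take $\mathcal H$ from Lemma \ref{couple}. The expected number of its members inside a given set of at least $(1-2\kappa)n$ vertices is at least $(1-3\kappa)^t\mu_t/t\ge n^{1+\kappa}$. So whp every such set contains a member of $\mathcal H$, and hence a stable $t$-set.

Third, we show that $\mathcal H$ has very robust matchings. Let $Y$ be a set of $n'\ge(1-2\kappa)n$ vertices, where $t$ divides $n'$. A uniformly random partition of $Y$ into $t$-sets contains $i$ given disjoint $t$-sets with probability
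$$\frac{(t!)^i\,(n'/t)_i}{(n')_{it}}\le\rho^i,\qquad\mbox{where }\ \rho=t!\,\frac{n'}t\Big(\frac e{n'}\Big)^t.$$
Here $(x)_i$ is the falling factorial, and we used $(n')_{it}\ge(n'/e)^{it}$. Since $\pi\ge\mu_t\,t!/n^t$ and $\mu\ge e^tn^\gamma$, we get
$$\frac\pi\rho\ge\frac{\mu_t}n\,e^{-t}(1-2\kappa)^t\ge n^{\gamma-4\kappa-o(1)}=n^{6\kappa-o(1)}.$$
Thus Lemma \ref{spread} applies with $T=\lceil n^{5\kappa}\rceil$. With probability at least $1-2^{-yT}$, disjoint members of $\mathcal H$ inside $Y$ cover all but at most $(y-1)t$ of its vertices.

Condition on $\mathcal K$, and let $r$ be the remainder of $n-|P_0|$ modulo $t$. For each integer $j\ge0$ with $jt\le\kappa n$, apply the last statement with $y=1+\lfloor j/(Mt)\rfloor$ to every set $Y$ obtained by deleting $P_0$ and $jt+r$ further vertices. There are at most $n^{(j+1)t}$ such sets. As $y\ge(j+1)/(2Mt)$, we have $2^{-yT}\le n^{-2(j+1)t}$. So whp, for every $j$ and every such $Y$, disjoint stable $t$-sets cover all but at most $j/M$ vertices of $Y$.

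Now choose a stable $r$-set outside $P_0$, and let $P$ be its union with $P_0$. Let $R$ be any set of $jt\le\kappa n$ vertices outside $P$. We colour $G-R$ using the $\nu$ classes in $P_0$, the $r$-set if $r>0$, the stable $t$-sets just found, and at most $\lfloor j/M\rfloor$ singletons. This takes at most $k-j+\lfloor j/M\rfloor$ colours.

We have now checked that whp $G$ satisfies all the conditions of the following lemma, which therefore finishes the proof of the theorem. \proofend

\begin{lemma}\label{key}
Fix $0<\kappa<1/10$, and put $M=n^\kappa$ and $N=\lceil n/\ln^8n\rceil$. Let $G=G_n$ be a sequence of graphs on $n$ vertices. Let $t,\tau,k$ be positive integers with $t\le\ln n$, $\tau=(1-o(1))t$ and $k=(1+o(1))n/t$. Suppose that the following hold.
\begin{enumerate}
\item Every stable set has at most $t+1$ vertices.
\item Every set of $N$ vertices contains a stable set of size $\tau$.
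\item Every set of at least $(1-2\kappa)n$ vertices contains a stable set of size $t$.
\item There is a set $P$ of at most $n/M$ vertices such that
$$\chi(G-R)\le k-j+\lfloor j/M\rfloor$$
for every integer $j\ge0$ with $jt\le\kappa n$ and every set $R$ of $jt$ vertices outside $P$.
\end{enumerate}
Then $\chi^l(G)\le k$ for all large $n$.
\end{lemma}

From now on $G$ is as in Lemma \ref{key}, and every list $L(v)$ has exactly $k$ colours.

\medskip
\noindent{\bf Proof Overview.}\, We build an acceptable colouring in five steps. Steps III and IV, and the weights used to analyse Step V, are taken from \cite{RS}.
\begin{enumerate}
\item[(I)] We colour a set $R$ of $jt$ vertices outside $P$ greedily.
\item[(II)] Using Condition 4, we split $G-R$ into stable sets, which we call {\em parts}. Empty parts are allowed.
\item[(III)] We pick a set $C'$ of unused colours, one for each part, and a random bijection $U\mapsto c_U$ from the parts to $C'$.
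\item[(IV)] Each vertex $v$ of a part $U$ receives the colour $c_U$ if $c_U\in L(v)$.
\item[(V)] We colour the set $V'$ of remaining vertices from lists $L'(v)\subseteq L(v)$ which consist of colours not used so far.
\end{enumerate}

The {\em weight} of $V'$ is $W(V')=\sum_{v\in V'}1/|L'(v)|$. In \cite{RS}, Step V uses each colour once, and Hall's theorem shows that it succeeds if $W(V')\le1$. We can use a colour on almost $t$ vertices, and this raises the permitted weight by almost the same factor.

\begin{lemma}\label{weight}
Fix $0<\epsilon<1$. If $|L'(v)|\ge n/\ln^5n$ for all $v\in V'$, and $W(V')\le(1-\epsilon)t$, then Step V can be completed.
\end{lemma}

\noindent{\bf Proof.}\, Reserve each colour with probability $\epsilon/4$. By Chernoff's inequality, we can fix an outcome in which the reserved fraction of every list $L'(v)$ lies between $\epsilon/8$ and $\epsilon/2$.

We process the unreserved colours one at a time. Let $h(v)$ be the number of colours in $L'(v)$ which are still to be processed. If $h(v)$ falls to $h_0=\lceil N\ln n\rceil$ while $v$ is uncoloured, we {\em freeze} $v$: its value $h(v)$ stays at $h_0$, and it receives no unreserved colour. Let $\Phi$ be the sum of $1/h(v)$ over the uncoloured vertices of $V'$, including the frozen ones. Initially $\Phi\le(1-\epsilon/2)t$, and we shall make sure that $\Phi$ never increases.

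When a colour $c$ is processed, consider the uncoloured, unfrozen vertices $v$ with $c\in L'(v)$. If there are none, we move on. Otherwise let $w_1\ge w_2\ge\cdots$ be their values of $1/h(v)$, and put $w_N=0$ if there are fewer than $N$ of them. Lowering their values of $h$ by one increases $\Phi$ by at most
$$(1+o(1))\sum_iw_i^2\le(1+o(1))\big(Nw_1^2+w_N\Phi\big)\le\frac\epsilon4\,w_1+\Big(1-\frac\epsilon4\Big)\tau w_N,$$
since $Nw_1\le1/\ln n$. This is at most $\max(w_1,\tau w_N)$. If $w_1\ge\tau w_N$, we give $c$ to the first vertex. Otherwise Condition 2 lets us give $c$ to a stable set of $\tau$ vertices among the first $N$. In either case we remove from $\Phi$ at least as much as is added.

At the end every uncoloured vertex is frozen, so there are at most $h_0t=o(n/\ln^5n)$ of them. They can be given distinct reserved colours. \proofend

\section{The expected weight of {\boldmath $V'$}}

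Let $x_c$ be the fraction of the vertices whose list contains the colour $c$, so that $\sum_cx_c=k$. Let $C$ consist of $k$ colours with the largest values of $x_c$, and put $\ell(v)=|L(v)\setminus C|$. Then $\ell(v)$ is also the number of colours of $C$ missing from $L(v)$. We measure how far the lists are from being identical by
\begin{equation}\label{D}
D=\frac1n\sum_v\ell(v)=\sum_{c\in C}(1-x_c)=\sum_{c\notin C}x_c .
\end{equation}

Suppose that Step II produces $k'$ parts, and that we take $C'\subseteq C$ and choose the bijection uniformly. Suppose also that at least $k'+\sigma$ colours of every list were not used in Step I, where $\sigma>0$. Let $L'(v)$ consist of those among them which lie outside $C'$, and let $g(v)=|C'\setminus L(v)|\le\ell(v)$. A vertex $v\notin R$ ends up in $V'$ with probability $g(v)/k'$, while $|L'(v)|\ge g(v)+\sigma$. Hence
$$\EE\big(W(V')\big)\le\frac1{k'}\sum_{v\notin R}\frac{\ell(v)}{\ell(v)+\sigma}.$$
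If $|R|\le n/2$, then the average of $\ell(v)$ outside $R$ is at most $2D$. By concavity,
\begin{equation}\label{expect}
\EE\big(W(V')\big)\le\frac{n-|R|}{k'}\cdot\frac{2D}{2D+\sigma}.
\end{equation}

The first factor is the average size of a part, which will be $(1+o(1))t$. So the random bijection alone, with no surplus $\sigma$, falls just short of what Lemma \ref{weight} requires. Any surplus which is a fixed fraction of $D$ would be enough, provided that it is also at least $n/\ln^5n$.

\section{Finishing the proof: the idea}

There are two difficulties, and Step I deals with both.
\begin{enumerate}
\item[(A)] When $D$ is large, we have to create the surplus. We do this by spending a small random sample of the colours. The sample takes the same share of every list. However, a colour which is missing from some lists can still be used on about $t$ vertices, so the sample colours more than its share of the graph.
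\item[(B)] When $D$ is small, the lists $L'(v)$ may be too short for Lemma \ref{weight}. Then we make sure that no vertex with a short list enters $V'$. This is prevented only by the few colours of $C$ which are missing from many lists. We keep those colours out of $C'$, and in Step I we colour enough vertices to do without them.
\end{enumerate}

Call a colour {\em popular} if $x_c\ge1-\kappa$. By Condition 3, a popular colour can be used on exactly $t$ vertices, as long as at most $\kappa n$ vertices are excluded. For the other colours we use the next lemma. Its greedy procedure resembles Kahn's argument for $G(n,1/2)$ (see \cite{A93}).

\begin{lemma}\label{greedy}
Let $X$ be a set of colours with $x_c\le x$ for all $c\in X$, where $x\ge1/2$. Let $Y$ be a set of vertices with $|L(v)\cap X|\le h$ for all $v\in Y$, and put $I=\sum_{v\in Y}|L(v)\cap X|$. Then at least
$$(1-o(1))\,\frac{It}{(x+h/k)\,n}$$
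vertices of $Y$ can be acceptably coloured with colours from $X$.
\end{lemma}

\noindent{\bf Proof.}\, While some unused colour of $X$ lies in the lists of $N$ uncoloured vertices of $Y$, give it to a stable set of $\tau$ of them. After that, while some unused colour of $X$ lies in the list of an uncoloured vertex of $Y$, give it to that vertex. Suppose that $z$ vertices are coloured in all.

Consider the $I$ pairs $(v,c)$ with $v\in Y$ and $c\in L(v)\cap X$. In at most $zh$ of them $v$ is coloured. In at most $(z/\tau)xn$ of them $c$ was used in the first stage. In all the others, $v$ is uncoloured and $c$ was used in the second stage, and there are at most $zN$ such pairs. Thus
$$I\le z\,(h+xn/\tau+N)=(1+o(1))\,z\,(x+h/k)\,n/t,$$
as required. \proofend

\section{Finishing the proof: the details}

We now prove Lemma \ref{key}. Put $\beta=\kappa/8$.

\medskip
\noindent{\bf First Case: $D>n/\ln^4n$.}\, Let $f$ be the number of popular colours, and let $u$ be the sum of $x_c$ over the unpopular ones. Then $f\le2k$, and
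$$f+u-k=\sum_{c\ \rm popular}(1-x_c)\ge0 .$$
If $f\ge k$, then every colour of $C$ is popular, so this sum is at least $D$ by (\ref{D}). If $f<k$, then every colour outside $C$ is unpopular, so $u\ge D$. In both cases
\begin{equation}\label{gain}
f+(1+\kappa/2)u\ge k+\kappa D/2 .
\end{equation}

Form a set $X^*$ by taking each colour independently with probability $\beta$. Consider the set $C$, the set of popular colours, each list $L(v)$, and the set of unpopular colours in each list. By Chernoff's inequality, we can fix $X^*$ so that its intersection with each of these sets has size within $n^{2/3}=o(D)$ of its expectation. In particular, $X^*$ contains $f^*\ge\beta f-o(D)$ popular colours.

Apply Lemma \ref{greedy} to the unpopular colours of $X^*$ and the vertices outside $P$, with $x=1-\kappa$ and $h=\beta k+n^{2/3}$. Here
$$I\ge\beta un-n^{5/3}-|P|k=(\beta u-o(D))\,n .$$
As $1/(1-\kappa+\beta)\ge1+7\kappa/8$, we can colour $z\ge\big((1+\kappa/2)\beta u-o(D)\big)t$ vertices. Set
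$$j=\lfloor\beta(k+\kappa D/4)\rfloor .$$
By (\ref{gain}) we have $f^*+z/t\ge j$. Since $D\le k$, we also have $jt\le\kappa n/4$.

Let $j_1=\min(f^*,j)$, and keep the colours on exactly $(j-j_1)t$ of these $z$ vertices. Then use $j_1$ popular colours of $X^*$, one after another, each on a stable set of $t$ uncoloured vertices outside $P$. Condition 3 allows this, because $|P|+jt\le\kappa n$. This is Step I, and it colours a set $R$ of exactly $jt$ vertices.

By Condition 4, we can split $G-R$ into
$$k'=k-j+\lfloor j/M\rfloor=(1-\beta)k-\beta\kappa D/4+o(D)$$
parts. The set $C$ and every list $L(v)$ have at least $(1-\beta)k-n^{2/3}\ge k'+\sigma$ colours outside $X^*$, where $\sigma=\beta\kappa D/5$. So we can choose $C'\subseteq C\setminus X^*$ of size $k'$ and proceed as in Section 3. We have $(n-jt)/k'=(1+o(1))t$, and (\ref{expect}) gives
$$\EE\big(W(V')\big)\le\frac{(1+o(1))\,t}{1+\beta\kappa/10}\le\Big(1-\frac{\beta\kappa}{20}\Big)t .$$
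Fix a bijection for which $W(V')$ is at most its expectation. Every list $L'(v)$ has at least $\sigma\ge n/\ln^5n$ colours, so Lemma \ref{weight} completes the colouring.

\medskip
\noindent{\bf Second Case: $D\le n/\ln^4n$.}\, Call a vertex {\em normal} if $\ell(v)\le n/\ln^3n$, and let $Z$ be the set of the other vertices. Then $|Z|\le n/\ln n$.

Call a colour of $C$ {\em awkward} if it is missing from the lists of more than $k/4$ normal vertices. The number $s$ of awkward colours satisfies $s\le4nD/k=o(k)$. Suppose that $s_1$ of them are popular and $s_2=s-s_1$ are not. Let $X$ consist of these $s_2$ colours together with all the colours outside $C$. Let $Y$ be the set of normal vertices outside $P$.

Since $|C\setminus X|=k-s_2$, the number $|L(v)\cap X|$ equals $s_2$ plus the number of colours of $C\setminus X$ missing from $L(v)$. For $v\in Y$ this is $o(k)$. Summing over $Y$, and counting only the popular awkward colours among the missing ones, we get
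$$\sum_{v\in Y}|L(v)\cap X|\ge s_2|Y|+s_1(k/4-|P|)\ge(1-o(1))(s_2n+s_1k/4).$$

We set aside some colours for Step V. Put each colour outside $C$ into a set $X_0$ with probability $\beta$. By Markov's inequality, with probability at least $1/2$ the colours of $X_0$ account for at most a fraction $\kappa/4$ of the sum on the left. By Chernoff's inequality, whp $|L(v)\cap X_0|\ge\beta\ell(v)/2$ for all $v\in Z$. Fix $X_0$ with both properties.

Apply Lemma \ref{greedy} to $X\setminus X_0$ and $Y$, with $h=o(k)$. If $s_2>0$, then $C$ contains an unpopular colour. By the choice of $C$, all colours of $X$ are then unpopular, and we may take $x=1-\kappa$. If $s_2=0$ we take $x=1$. In either case the number of vertices we can colour is at least
\begin{equation}\label{capacity}
(1+\kappa/2)\,s_2t+s_1/5\ge s_2t+\kappa s/2 .
\end{equation}

Let $j=s$ if $s<M$, and let $j=s+\lceil2s/M\rceil$ otherwise. Then
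$$j-\lfloor j/M\rfloor\ge s,\qquad (j-s)t\le\frac{3st}M\le\frac{\kappa s}2,\qquad jt=o(n).$$
By (\ref{capacity}), we can colour exactly $(j-s_1)t$ vertices of $Y$ from $X\setminus X_0$. We then use each of the $s_1$ popular awkward colours on a stable set of $t$ further vertices outside $P$, as Condition 3 allows. This is Step I, and again it colours a set $R$ of exactly $jt$ vertices.

By Condition 4, we can split $G-R$ into $k-s$ parts. Let $C'$ consist of the $k-s$ colours of $C$ which are not awkward. None of them has been used. Form a bipartite graph by joining a part $U$ to a colour $c\in C'$ if $c$ lies in the list of every normal vertex of $U$. By Condition 1, each part is non-adjacent to at most $(t+1)n/\ln^3n=o(k)$ colours. Each colour is non-adjacent to at most $k/4$ parts.

By Hall's theorem, a bipartite graph with $k-s$ vertices on each side and minimum degree at least $(k-s)/2$ has a perfect matching. Removing perfect matchings one at a time, we find at least $k/5$ edge-disjoint ones. For the bijection in Step III, choose one of them uniformly at random.

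Every normal vertex is now coloured by the end of Step IV, so $V'\subseteq Z$. A given part receives a given colour with probability at most $5/k$. Hence a vertex $v\in Z$ belongs to $V'$ with probability at most $5\ell(v)/k$. Put $L'(v)=L(v)\cap X_0$, so that $|L'(v)|\ge\beta\ell(v)/2\ge n/\ln^5n$. Then
$$\EE\big(W(V')\big)\le\sum_{v\in Z}\frac{5\ell(v)}k\cdot\frac2{\beta\ell(v)}=\frac{10|Z|}{\beta k}=o(t).$$
So for one of the matchings we have $W(V')\le t/2$, and Lemma \ref{weight} completes the colouring. This proves Lemma \ref{key}. \proofend

\section{Concluding remarks}

We have shown that $\chi^l(G(n,p))=\chi(G(n,p))$ whp when $e^an^\gamma\le\mu\le n^{1-\gamma}$. The proof identifies the common value as $\lceil(n-\nu)/(a-1)\rceil$, where $\nu$ is the largest number of disjoint stable $a$-sets. For the chromatic number, behaviour of this kind was predicted by Surya and Warnke \cite{SW} and studied by Yan \cite{Y1,Y2} in the much denser range where $a$ is bounded.

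The factor $e^a$ is the natural limit of this approach. Heckel's estimates \cite{He} show that $n/\chi\le\alpha_0-1-2/\ln b+o(1)$ whp for fixed $p$. So when $\gamma\le\theta(n)\le2/\ln b-\gamma$, the classes of an optimal colouring have average size below $a-1$, and the formula above fails. For $p\le1-e^{-2}$ this accounts for essentially all $n$, and a different way of verifying something like Condition 4 would be needed.

We close with a special case which already seems difficult for $G=G(n,1/2)$. Suppose that every list contains the same $\chi(G)-2$ colours, together with two out of three further colours. Is it true whp that every list assignment of this form admits an acceptable colouring? This asks whether we can always colour enough vertices with the three extra colours to lower the chromatic number by two. Any proof that almost all graphs satisfy $\chi^l=\chi$ will have to answer it.

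\end{document}
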